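\documentclass{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short proof that the chromatic number of the plane is at least 5}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, computer-free proof of de Grey's theorem that the unit-distance graph of the plane is not 4-colourable. It uses one two-case colouring argument, some elementary Hilbert space geometry, and the fact that $\sin p\theta\,\sin q\theta$ is a polynomial in $\cos\theta$.
\end{abstract}

\maketitle

\section{Introduction}

Can the plane be painted in four colours so that points one unit apart never match? The least number of colours that suffices is the chromatic number of the plane, or CNP. From 1950 until 2018 it was known only to lie between 4 and 7 (see [Soi]), although Falconer [Fal] showed that five colours are needed if the colour classes are measurable. De Grey [dG] then proved that the CNP is at least 5, by exhibiting finite unit-distance graphs that a computer found not to be 4-colourable. Other computer proofs followed [EI], and the number of vertices has fallen from 1581 to 449 [HP]. Parts [Par] made de Grey's argument checkable by hand, at the price of 787 tabulated colouring steps. In September 2026 OpenAI [OAI] proved that the CNP is at least 6. That proof reduces arbitrary colourings to measurable ones through a rigidity theorem, which is established by transfinite induction along Furstenberg--Zimmer towers, together with conditional multiple averages and an argument in number fields.

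Here we prove de Grey's theorem with neither the case checking nor the ergodic structure theory. Throughout, the plane is $\C$, and a \emph{colouring} of a set of points must give different colours to points at distance 1. The steps are as follows:
\begin{enumerate}
\item We describe a finite set $B$, containing the origin, in whose 4-colourings the colour of the origin is determined by the other colours.
\item We show that a rotation-invariant vector in a Hilbert space on which the rigid motions act is orthogonal to its translates, provided that it has no continuous component.
\item We use this to turn any 4-colouring of the plane into a random one in which nearby points very probably have the same colour.
\item We compare this random colouring with a slight translate of itself. The two must disagree somewhere on the unit segment, and $B$ spreads the disagreement over an area bounded away from zero. This contradicts step (3), so the CNP is at least 5.
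\end{enumerate}

Much of this plan is borrowed. A graph with the property in step (1) was found by Hubai, and Frankl, Hubai and P\'alv\"olgyi [FHP] proposed such graphs as a route to a human-verifiable proof. The statement in step (2) is a form of the rigidity theorem of [OAI], and step (3) follows that paper. Step (4) is a quantitative version of an idea of Falconer [Fal]. Our main contribution is the proof of step (2), specifically the use of Chebyshev polynomials in Section 3.3, which replaces all of the machinery listed above.

No result of those papers is assumed. Apart from basic measure theory and Hilbert space theory, we need only two standard forms of the amenability of solvable groups, both consequences of the Markov--Kakutani fixed point theorem (see [BHV, Appendix G]):
\begin{itemize}
\item[(i)] The bounded real functions on an abelian group admit a translation-invariant \emph{mean}, that is, a positive linear functional taking the value 1 on the constant function 1.
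\item[(ii)] A solvable group of homeomorphisms of a non-empty compact Hausdorff space preserves some Radon probability measure.
\end{itemize}

\section{Construction and colourings of $B$}

Let $\omega=e^{2\pi i/3}$. Choose unit vectors $a$ and $b$ whose sum $d$ has length $1/\sqrt3$. Then $(1-\omega)d$ and $(1-\bar\omega)d$ are unit vectors at 60 degrees to each other, and $d,\omega d,\omega^2d$ form a unit equilateral triangle. Let $U$ consist of $a$, $b$, $(1-\omega)d$ and their rotations about the origin by multiples of 60 degrees. Put
\[
B=\{u+v: u,v\in U\},\qquad V=B\setminus\{0\}.
\]
The set $B$ is finite, lies in the disc $|x|\le2$, and contains both $0$ and $U$. It has the following property.

\begin{quote}
\textbf{(A)} \emph{Two 4-colourings of $B$ that agree on $V$ also agree at the origin.}
\end{quote}

Suppose instead that they give the origin colours 1 and 2, and consider the first colouring. Call a point \emph{low} if its colour is 1 or 2, and \emph{high} if its colour is 3 or 4. Every point of $U$ is high. Write $s(u)=1$ or $s(u)=-1$ according as $u\in U$ has colour 3 or 4. Rotation by 60 degrees moves $u$ a unit distance and so changes the sign of $s$. Hence $s(\omega u)=s(u)$ and $s(-u)=-s(u)$. Moreover, $u+v$ is low whenever $s(u)\ne s(v)$, being at distance 1 from both $u$ and $v$.

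If $s(a)\ne s(b)$, it follows that $d$ is low. If $s(a)=s(b)$, choose $\rho\in\{\omega,\bar\omega\}$ with $s((1-\rho)d)\ne s(b)$; this is possible because $(1-\omega)d$ and $(1-\bar\omega)d$ have opposite signs. Then the points
\[
y=b+(-\rho a)\qquad\text{and}\qquad z=\rho b+(1-\rho)d=b+(1-\rho)a
\]
are both low. The differences $z-y=a$, $d-z=\rho a$ and $d-y=-\rho^2a$ are unit vectors, so $d$ is high.

Thus $d$ is low exactly when $s(a)\ne s(b)$. The same argument applies after multiplying $a$ and $b$ by $\omega$ or $\omega^2$, which does not change their signs. So the vertices of the unit triangle $d,\omega d,\omega^2d$ are all low or all high. A triangle needs three colours, and (A) is proved.

\section{Vectors with no continuous component}

Let the rigid motions of the plane act on a real Hilbert space $\cH$ by orthogonal operators. No continuity or measurability of the action is assumed. We write $T_x$ for translation by $x$ and $R_u$ for rotation by the unit complex number $u$, so that $T_xT_y=T_{x+y}$ and $R_uT_x=T_{ux}R_u$.

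Call $f\in\cH$ \emph{continuous} if $\|T_xf-f\|\to0$ as $x\to0$. The continuous vectors form a closed subspace $\cC$. It is preserved by every $T_x$ and $R_u$, and therefore so is $\cC^\perp$. This section proves the following.

\begin{quote}
\textbf{(B)} \emph{If $g\in\cC^\perp$ is fixed by all rotations, then $\ip{g}{T_xg}=0$ for all $x\ne0$.}
\end{quote}

We may assume that $\|g\|=1$. Put $\varphi(x)=\ip{g}{T_xg}$. Then $|\varphi|\le1$, and $\varphi(x)$ depends only on $|x|$. For any points $x_1,\dots,x_n$, the Cauchy--Schwarz inequality for the vectors $g$ and $\frac1n\sum_jT_{x_j}g$ reads
\begin{equation}\label{cs}
\Bigl(\frac1n\sum_{j}\varphi(x_j)\Bigr)^2\le\frac1{n^2}\sum_{j,k}\varphi(x_j-x_k).
\end{equation}

Since $\varphi$ need not be measurable, we average it with a mean. By (i), there is a mean $\M$ on the bounded functions of $t\in[0,1)$ that is invariant under translation modulo 1. Invariance and positivity force the indicator of an interval to have mean equal to its length. For $0\le h\le1$, the numbers $t+h$ and $t+h \bmod 1$ differ only when $t\ge1-h$. So every bounded function $F$ on the real line satisfies
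\begin{equation}\label{shift}
|\M F(t+h)-\M F(t)|\le2h\sup|F|\qquad(0\le h\le1).
\end{equation}
Positivity also gives $(\M F)^2\le\M(F^2)$. We first show, by induction on the degree, that
\begin{equation}\label{poly}
\M\varphi(P(t))=0\quad\text{for every non-constant real polynomial }P.
\end{equation}

\subsection{Linear polynomials}

This case corresponds to the line-average lemma of [OAI]. Let $P(t)=\alpha t+\beta$ with $\alpha\ne0$. For each unit complex number $u$, define an operator $A_u$ on $\cH$ by
\[
\ip{A_uf}{f'}=\M\ip{T_{uP(t)}f}{f'}.
\]
It has norm at most 1, commutes with all translations, and has adjoint $A_{-u}$. By \eqref{shift},
\[
\|(T_{\alpha hu}-I)A_u\|\le2|h|
\]
for $0\le h\le1$, and hence also for $-1\le h\le0$.

If $w\ne\pm u$, the vector $A_{-w}A_ug$ therefore varies continuously under translations parallel to $u$ and under translations parallel to $w$. These directions span the plane, so the vector lies in $\cC$, and
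\[
\ip{A_ug}{A_wg}=\ip{A_{-w}A_ug}{g}=0.
\]
On the other hand, $\ip{A_ug}{g}=\M\varphi(P(t))$ for every $u$. Summing over $n$ pairwise non-parallel values of $u$ gives
\[
n\,|\M\varphi(P(t))|\le\Bigl\|\sum_uA_ug\Bigr\|\le\sqrt n.
\]
As $n$ is arbitrary, \eqref{poly} holds for $P$.

\subsection{Polynomials of higher degree}

We use the familiar differencing argument of Weyl and van der Corput. Let $P$ have degree at least 2, and choose distinct $h_1,\dots,h_n\in[0,1/n]$. By \eqref{shift} and then \eqref{cs},
\begin{align*}
|\M\varphi(P(t))|&\le\frac2n+\Bigl|\M\,\frac1n\sum_j\varphi(P(t+h_j))\Bigr|\\
&\le\frac2n+\Bigl(\frac1{n^2}\sum_{j,k}\M\varphi\bigl(P(t+h_j)-P(t+h_k)\bigr)\Bigr)^{1/2}.
\end{align*}
For $j\ne k$, the polynomial $P(t+h_j)-P(t+h_k)$ has degree exactly one less than $P$, so its term vanishes by induction. The bound is thus $2/n+1/\sqrt n$, and letting $n\to\infty$ proves \eqref{poly}.

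\subsection{From circles to polynomials}

Let $t\in[0,1)$ and $\theta=\arccos t$. For any real $r$, apply \eqref{cs} to the points $x_j=re^{2ij\theta}$, $1\le j\le n$. They all have length $|r|$, and $|x_j-x_k|=|2r\sin((j-k)\theta)|$, so
\[
\varphi(r)^2\le\frac1{n^2}\sum_{j,k}\varphi\bigl(2r\sin((j-k)\theta)\bigr).
\]
Square this inequality, and then apply it again with each $2r\sin((j-k)\theta)$ in place of $r$:
\begin{align*}
\varphi(r)^4&\le\frac1{n^2}\sum_{j,k}\varphi\bigl(2r\sin((j-k)\theta)\bigr)^2\\
&\le\frac1{n^4}\sum_{j,k,l,m}\varphi\bigl(4r\sin((j-k)\theta)\sin((l-m)\theta)\bigr).
\end{align*}
For each integer $p$, the function $\cos p\theta$ is a (Chebyshev) polynomial of degree $|p|$ in $t$. So for non-zero integers $p$ and $q$,
\[
2\sin p\theta\,\sin q\theta=\cos((p-q)\theta)-\cos((p+q)\theta)
\]
is a polynomial of degree $|p|+|q|$ in $t$.

Now fix $r\ne0$ and apply $\M$ to our bound for $\varphi(r)^4$. By \eqref{poly}, every term with $j\ne k$ and $l\ne m$ has mean zero. At most $2n^3$ terms remain, each equal to 1, so $\varphi(r)^4\le2/n$. Hence $\varphi(r)=0$, which proves (B).

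\section{Construction of a continuous random colouring}

Assume from now on that the plane has a 4-colouring. We deduce the following.

\begin{quote}
\textbf{(C)} \emph{There are random variables $\kappa_x\in\{1,2,3,4\}$, one for each $x\in\C$, such that $\Prob(\kappa_x\ne\kappa_y)=\delta(x-y)$ for a function $\delta$ satisfying $\delta(x)=1$ when $|x|=1$ and $\delta(x)\to0$ as $x\to0$.}
\end{quote}

The set $\Omega$ of all 4-colourings of the plane is a non-empty closed subset of the compact space $\{1,2,3,4\}^{\C}$. The group of motions $z\mapsto uz+x$ is solvable, so by (ii) it preserves a probability measure $\Prob$ on $\Omega$. Let $\cH$ be the real space $L^2(\Omega,\Prob)$, with
\[
(T_xf)(c)=f\bigl(z\mapsto c(z+x)\bigr),\qquad (R_uf)(c)=f\bigl(z\mapsto c(uz)\bigr).
\]

Let $f_i$ be the indicator of the event $c(0)=i$, and write $f_i=p_i+g_i$ with $p_i\in\cC$ and $g_i\in\cC^\perp$. Rotations fix $f_i$ and preserve both subspaces, so they fix $g_i$. For $|x|=1$ we have $f_i\,T_xf_i=0$, and (B) gives
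\begin{equation}\label{edge}
\ip{p_i}{T_xp_i}=\ip{f_i}{T_xf_i}-\ip{g_i}{T_xg_i}=0.
\end{equation}

A Lipschitz function of a continuous vector is again continuous. In particular $\max(p_i,0)$ lies in $\cC$. It is at least as close to $f_i$ as $p_i$ is, and $p_i$ is the unique nearest point of $\cC$, so $p_i\ge0$. Also $\sum_ip_i=1$, because $\sum_if_i=1\in\cC$. We may therefore define $\kappa$ almost everywhere as the least $i$ for which $p_i>0$. Put $\kappa_x=T_x\kappa$ and $\delta(x)=\Prob(\kappa_x\ne\kappa_0)$. Invariance gives $\Prob(\kappa_x\ne\kappa_y)=\delta(x-y)$.

If $|x|=1$, then \eqref{edge} shows that $p_i$ and $T_xp_i$ are almost surely not both positive, so $\delta(x)=1$. Finally, the indicator $e_i$ of the event $p_i>0$ is the $L^2$ limit of $\min(np_i,1)$ as $n\to\infty$, and so lies in $\cC$. Since $\kappa$ is determined by $e_1,\dots,e_4$,
\[
\delta(x)\le\sum_i\|T_xe_i-e_i\|^2\to0\qquad\text{as }x\to0.
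\]
This proves (C).

\section{Comparison of the random colouring with a translate}

Let $n$ be a positive integer and $\varepsilon=1/n$. Write $D_x$ for the indicator of the event $\kappa_x\ne\kappa_{x+\varepsilon}$. Then $\E D_x=\delta(\varepsilon)$ and $\E|D_x-D_y|\le2\delta(x-y)$, so $x\mapsto D_x$ is a bounded continuous map into $L^1(\Omega)$. Integrals of $D$ below are Bochner integrals in $L^1(\Omega)$. They preserve almost sure inequalities and commute with expectation.

Fix a point $x$ and a unit complex number $u$. As $B$ is finite, (C) shows that $v\mapsto\kappa_{x+uv}$ and $v\mapsto\kappa_{x+\varepsilon+uv}$ are almost surely 4-colourings of $B$. By (A), if they disagree at the origin then they disagree somewhere in $V$. That is,
\[
D_x\le\sum_{v\in V}D_{x+uv}\qquad\text{almost surely.}
\]
Applying the same inequality to each term on the right, with a second unit complex number $u'$, gives
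\[
D_x\le\sum_{v,v'\in V}D_{x+uv+u'v'}\qquad\text{almost surely.}
\]

We average this over independent uniformly distributed $u$ and $u'$. For non-zero $v$ and $v'$, the smooth map $(u,u')\mapsto uv+u'v'$ has non-zero Jacobian except where $uv$ and $u'v'$ are parallel, which is a null set. So $uv+u'v'$ has a density in the plane. Let $K$ be the sum of these densities over $v,v'\in V$. It is integrable, vanishes outside the disc $|y|\le4$, and does not depend on $n$. Choose $\Lambda>0$, also independent of $n$, so large that $\int\max(K-\Lambda,0)\le\frac12$. Since $0\le D\le1$, for each real $x\in[0,1]$ we obtain
\begin{equation}\label{spread}
D_x\le\int K(y)D_{x+y}\,dy\le\frac12+\Lambda\int_{|y|\le5}D_y\,dy\qquad\text{almost surely.}
\end{equation}

Almost surely $\kappa_0\ne\kappa_1$, so at least one of $D_0,D_\varepsilon,\dots,D_{(n-1)\varepsilon}$ equals 1. The right-hand side of \eqref{spread} does not involve $x$, and is therefore almost surely at least 1. Taking expectations,
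\[
\frac12\le25\pi\Lambda\,\delta(1/n).
\]
For large $n$ this contradicts (C). Hence the plane has no 4-colouring, and the CNP is at least 5. \qed

\section{Finite graphs and larger numbers of colours}

By the theorem of de Bruijn and Erd\H{o}s [dBE], a graph is 4-colourable if all its finite subgraphs are. We thus recover the existence of finite unit-distance graphs in the plane that are not 4-colourable. Unlike the constructions of [dG], our proof uses the axiom of choice and does not display such a graph.

The number four matters only through (A). Sections 3 and 4 apply unchanged to any finite number of colours, so they also give a short substitute for the rigidity argument in [OAI]. They do not shorten the geometric part of that paper, which is what excludes a fifth colour. A finite set having property (A) for 5-colourings would do so, by the argument of Section 5, but we do not construct one.

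\end{document}
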